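# A Short Proof of the Dimca–Saito Theorem on Vanishing Cycles and the Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimca and Saito showed that the cohomology of a Milnor fiber below the middle degree is controlled by the vanishing cycle complex on the link. Their argument takes the perversity of that complex as given. We derive the theorem instead from one short exact sequence of sheaves and the Artin–Grothendieck vanishing theorem on the complement of the hypersurface. We also correct the description of one term when the ambient space is not a rational homology manifold.

## Introduction

Let $X$ be a complex analytic space, $f$ a nonconstant holomorphic function on it, and $x$ a point of $Y=f^{-1}(0)$. Write $F$ for the open Milnor fiber at $x$, and $L$ for the link of $x$ in $Y$. Coefficients are rational unless others are shown. Deligne's complexes $\psi=\psi_f\mathbb Q_X$ and $\varphi=\varphi_f\mathbb Q_X$ [5] have stalk cohomology $H^j(F)$ and $\widetilde H^j(F)$ at $x$, and carry the monodromy $T$. The subscripts $1$ and $\ne1$ denote the summands on which $T-1$ is respectively nilpotent and invertible. On the former we put $N=\log T$. We trivialize the Tate twist by $2\pi i$, so it matters only for Hodge structures.

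Fix $n\ge1$. Let $H^j_x$ denote cohomology with support in $\{x\}$, and put $V=H^n_x(\varphi)$. There are natural morphisms
$$\beta=\beta_1\oplus\beta_{\ne1}:V\to H^n(F),\qquad \iota:H^n_c(F)\to H^n(F),$$
the first going from local cohomology to the stalk. We prove the main theorem of Dimca and Saito [6, Theorem 0.1].

**0.1. Theorem.** *Suppose that $\mathbb Q_X[n+1]$ is perverse.*

(i) *Restriction to the link gives isomorphisms*
$$\widetilde H^j(F)\xrightarrow{\ \sim\ }\mathbf H^j(L,\varphi|_L)\qquad(j<n-1),$$
*and an exact sequence*
$$0\to\widetilde H^{n-1}(F)\to\mathbf H^{n-1}(L,\varphi|_L)\to\operatorname{Ker}\beta\to0.$$

(ii) *The morphism $\mathrm{can}$ identifies $H^n_c(F)_{\ne1}$ with $V_{\ne1}$, and $\beta_{\ne1}$ then becomes $\iota$. If $X$ is a rational homology manifold, $\iota$ corresponds to the intersection form.*

(iii) *If $X$ is a rational homology manifold at $x$, the morphism $\mathrm{Var}$ identifies $V_1$ with $H^n_c(F)_1(-1)$, and $N\beta_1$ then becomes $\iota$.*

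(iv) *These isomorphisms, the morphism $\beta$ and the exact sequence respect the mixed Hodge structures.*

In the statement in [6], the source of $\beta_1$ is written $H^n_c(F)_1(-1)$ for every $X$. The definition in [6, (1.3.3)] is the one above, and the source is rewritten there by an isomorphism that is established only under the hypothesis of (iii). Example (3.5) shows that the rewritten statement is false in general. Apart from this necessary correction, Theorem (0.1) is the full statement of [6]. For one-dimensional singular loci it goes back to Siersma [19].

The proof in [6] has three substantial inputs. They are the perversity of $\varphi[n]$, quoted from the theory of $\mathcal D$-modules, a specialization map constructed by resolving singularities, and the computation of the mapping cone of $\mathrm{Var}$. The integral version in [13, Remark 3.3] also starts from perversity. Other proofs of perversity are microlocal [8], [7], or use Beilinson's unipotent local systems [2]. The shortest route we know is that of [18], [14]. It computes the stalks and costalks of $\psi$ by stratified Morse theory, applies a vanishing theorem on Milnor fibers, and passes to $\varphi$ by the variation triangle.

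Our argument is as follows. Let $\mathcal E$ be the pull-back by $f$ of the sheaf $\exp_*\mathbb Q$ on $\mathbb C$, and let $\mathcal I\subset\mathcal E$ consist of the sections vanishing on $Y$. Then
$$0\to\mathbb Q_X\to\mathcal E\xrightarrow{\,T-1\,}\mathcal I\to0$$
is exact, and $H^j_x(\varphi)=H^{j+1}_x(\mathcal E)$. In degrees $\le n$, the local cohomology of $\mathbb Q_X$ vanishes by hypothesis, and that of $\mathcal I$ vanishes because $X\setminus Y$ is Stein. This proves (i). The same sequence gives (ii) and (iii) after a computation on the circle.

Thus (i)–(iii) need no perversity, constructibility or duality theorem for $\psi$ or $\varphi$, and no resolution of singularities. We quote the conic structure, the Milnor fibration, and the Artin–Grothendieck theorem. For smooth $X$ the last reduces to the theorem of Andreotti and Frankel [1]. Mixed Hodge modules enter only in (iv), where they define the structures in question.

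The ingredients have precedents. The operator $T-1$ on the infinite cyclic covering defines the variation in [5] and, in dual form, in [8, 8.6]. Local systems of infinite rank are used for nearby cycles in [3], and are combined with Artin vanishing in [10]. When $\varphi$ has point support, the sequence (2.1.2) below appears in [12]. Our contribution is to obtain the whole theorem from the sheaf $\mathcal E$.

Section 1 states the quoted results and expresses $\psi,\varphi$ through $\mathcal I,\mathcal E$. Section 2 computes the local cohomology. Section 3 proves Theorem (0.1) and ends with a geometric interpretation and the example.

## 1. Nearby and Vanishing Cycles

**1.1. Cone and Milnor fibration.** Embed $X$ near $x$ in an affine space, and replace it by its intersection with a small open ball $B$ centered at $x$. We may assume that $f$ extends to a holomorphic function $g$ on $B$. Let $M$ be the intersection of $X$ with a smaller concentric sphere, so that $L=M\cap Y$. We use two classical facts, see [15], [9], and [4, Theorems 1 and 2] for singular $X$.

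(a) The pair $(X,Y)$ is homeomorphic to the open cone over $(M,L)$. In particular $(X\setminus\{x\},Y\setminus\{x\})\cong(M,L)\times\mathbb R$.

(b) The map $\theta=f/|f|:M\setminus L\to S^1$ is a locally trivial fibration, equivalent to that of the open Milnor tube.

So we take $F=\theta^{-1}(1)$. The spaces $H^j(F)$ and $H^j_c(F)$ are finite dimensional.

Call a complex $\mathcal G$ on $X$ *radial* if its cohomology sheaves are constant on each ray $\{m\}\times\mathbb R$. For such a complex, homotopy invariance [8, 2.7] gives
$$H^j(X,\mathcal G)=H^j(\mathcal G_x),\qquad H^j(X\setminus\{x\},\mathcal G)=H^j(M,\mathcal G),\qquad H^j_x(\mathcal G)=H^j_c(X,\mathcal G).\tag{1.1.1}$$
Its localization sequence is therefore
$$\to H^j_x(\mathcal G)\to H^j(\mathcal G_x)\to H^j(M,\mathcal G)\to H^{j+1}_x(\mathcal G)\to\tag{1.1.2}$$

**1.2. Artin–Grothendieck vanishing.** Let $Z$ be a closed analytic subspace of a Stein manifold. Let $\mathcal G$ be a bounded complex on $Z$ whose cohomology sheaves are locally constant on the strata of a complex analytic Whitney stratification. The stalks may have infinite dimension. Assume the *cosupport condition*: $H^j_y(\mathcal G)=0$ for $j<\dim S$ whenever $y$ lies in a stratum $S$. Then
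$$H^j_c(Z,\mathcal G)=0\qquad\text{for }j<0,$$
see [8, Theorem 10.3.8]. Perverse sheaves satisfy the cosupport condition by definition.

**1.3. The sheaves $\mathcal E$ and $\mathcal I$.** Put
$$\widetilde X=\{(y,w)\in X\times\mathbb C: f(y)=e^w\}.$$
The projection $p:\widetilde X\to X$ is an infinite cyclic covering of $X\setminus Y$. Let $\Psi=\mathbf Rp_*\mathbb Q$, represented by the direct image of the Godement resolution. Let
$$\mathcal E=f^{-1}(\exp_*\mathbb Q),\qquad\text{where }\exp:\mathbb C\to\mathbb C.$$
The translation $w\mapsto w+2\pi i$ defines automorphisms $T$ of $\mathcal E$ and $\Psi$. Pulling back functions gives an equivariant morphism $\mathcal E\to\Psi$.

The inverse image under $\exp$ of a disc centered at $0$ is a half-plane, which is connected. Hence $\mathcal E|_Y=\mathbb Q_Y$, with trivial action of $T$. Outside $Y$, the sheaf $\mathcal E$ is the local system of all functions on the fibers of $p$, and $\mathcal E\to\Psi$ is a quasi-isomorphism.

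Let $\mathcal I\subset\mathcal E$ be the extension by zero of $\mathcal E|_{X\setminus Y}$. The sequence
$$0\to\mathbb Q_X\to\mathcal E\xrightarrow{\,T-1\,}\mathcal I\to0\tag{1.3.1}$$
is exact. Indeed, on $Y$ its stalks are $\mathbb Q=\mathbb Q\to0$. Elsewhere $T-1$ is the difference operator on all functions $\mathbb Z\to\mathbb Q$, which is surjective and has the constants as kernel.

**1.4. Two mapping cones.** The cones $C(\mathcal I\to\Psi)$ and $C(\mathcal E\to\Psi)$ are acyclic outside $Y$. On $Y$ they are $\Psi|_Y$ and $C(\mathbb Q_Y\to\Psi|_Y)$, which are the definitions of $\psi$ and $\varphi$. Extending these by zero to $X$, we may write
$$\psi=C(\mathcal I\to\Psi),\qquad\varphi=C(\mathcal E\to\Psi).\tag{1.4.1}$$

The inclusion $\mathcal I\subset\mathcal E$ and the identity of $\Psi$ induce $\mathrm{can}:\psi\to\varphi$. Applying $T-1$ to both terms of the cone gives $\mathrm{var}:\varphi\to\psi$. Both morphisms commute with $T$, and
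$$\mathrm{var}\circ\mathrm{can}=T-1,\qquad\mathrm{can}\circ\mathrm{var}=T-1.\tag{1.4.2}$$

By (1.1)(a), the covering $p$ is the product with $\mathbb R$ of its restriction $\widetilde M\to M\setminus L$. So all the complexes above are radial.

## 2. Local Cohomology

From now on $\mathbb Q_X[n+1]$ is assumed perverse.

**2.1. Proposition.** *We have $H^j_x(\varphi)=0$ for $j<n$, and there is an exact sequence*
$$0\to H^{n+1}_x(\mathbb Q_X)\to V\xrightarrow{\ \mathrm{var}\ }H^n_x(\psi)\to H^{n+2}_x(\mathbb Q_X).$$

*Proof.* Since $p^{-1}(x)$ is empty, $H^j_x(\Psi)=0$ for all $j$. By (1.4.1),
$$H^j_x(\varphi)=H^{j+1}_x(\mathcal E),\qquad H^j_x(\psi)=H^{j+1}_x(\mathcal I),\tag{2.1.1}$$
and $\mathrm{var}$ corresponds to $T-1$. So (1.3.1) gives the long exact sequence
$$\to H^{j+1}_x(\mathbb Q_X)\to H^j_x(\varphi)\xrightarrow{\ \mathrm{var}\ }H^j_x(\psi)\to H^{j+2}_x(\mathbb Q_X)\to\tag{2.1.2}$$
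The hypothesis gives $H^{j+1}_x(\mathbb Q_X)=0$ for $j<n$. It remains to show that $H^j_x(\psi)=0$ in the same range.

The space $U=X\setminus Y$ is closed in the Stein manifold $B\setminus g^{-1}(0)$. On $U$ the sheaf $\mathcal I$ is locally constant, say with stalk $W$. Links are finite polyhedra, so $H^k_y(\mathcal I)\cong H^k_y(\mathbb Q_X)\otimes W$ for $y\in U$. Thus $\mathcal I[n+1]|_U$ inherits the cosupport condition from $\mathbb Q_X[n+1]$. By (2.1.1), (1.1.1) and (1.2),
$$H^j_x(\psi)=H^{j+1}_c(X,\mathcal I)=H^{j+1}_c(U,\mathcal I)=0\qquad\text{for }j<n.\qquad\square$$

**2.2. Proposition.** *There are $T$-equivariant isomorphisms*
$$H^j_x(\psi)=H^j_c(F),\qquad H^j(\psi_x)=H^j(F),$$
*under which $H^j_x(\psi)\to H^j(\psi_x)$ is the natural morphism.*

*Proof.* We have $\mathcal I_x=0$ and $\mathbf R\Gamma_x\Psi=0$, hence quasi-isomorphisms
$$\psi_x\leftarrow\Psi_x\to\mathbf R\Gamma(M,\Psi).$$
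They identify $\psi_x\to\mathbf R\Gamma(M,\psi)$ with $\mathbf R\Gamma(M,\Psi)\to\mathbf R\Gamma(M,\psi)$. Take mapping cones, using functorial resolutions. By (1.1.2) and (1.4.1), this identifies $H^j_x(\psi)\to H^j(\psi_x)$ with
$$H^j(M,\mathcal I)\to H^j(M,\Psi).\tag{2.2.1}$$

Let $q:\mathbb R\to S^1$ be the map $t\mapsto e^{it}$. Then $\operatorname{Im}w:\widetilde M\to\mathbb R$ is the pull-back of $\theta$ by $q$. So it is a trivial fibration, and we regard $F$ as its fiber over $0$. Restriction to this fiber gives
$$H^j(M,\Psi)=H^j(\widetilde M)\xrightarrow{\ \sim\ }H^j(F).$$

Since $M$ is compact and $\mathcal I$ vanishes on $L$, we have $H^j(M,\mathcal I)=H^j_c(M\setminus L,\theta^{-1}q_*\mathbb Q)$. The sheaves $\mathcal H^b=R^b\theta_!\mathbb Q$ are local systems of finite rank, so
$$R^b\theta_!(\theta^{-1}q_*\mathbb Q)=\mathcal H^b\otimes q_*\mathbb Q=q_*q^{-1}\mathcal H^b.$$
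The Leray spectral sequence of $\theta$ with compact supports thus has
$$E_2^{a,b}=H^a(\mathbb R,q^{-1}\mathcal H^b).$$
This is zero for $a\ne0$. For $a=0$ it is $H^b_c(F)$, by evaluation at $0\in\mathbb R$. Hence restriction to the same copy of $F$ gives $H^j(M,\mathcal I)\cong H^j_c(F)$, and (2.2.1) becomes the natural morphism. On both groups $T$ acts by translation by $2\pi$ along $\mathbb R$, that is, by the monodromy. $\square$

## 3. Proof of Theorem (0.1)

**3.1. Proof of (i).** The triangle $\mathbb Q\to\psi_x\to\varphi_x$ and (2.2) give $H^j(\varphi_x)=\widetilde H^j(F)$. Since $\varphi$ is supported on $Y$, its localization sequence (1.1.2) reads
$$\to H^j_x(\varphi)\to\widetilde H^j(F)\to\mathbf H^j(L,\varphi|_L)\to H^{j+1}_x(\varphi)\to\widetilde H^{j+1}(F)\to$$
By (2.1) the groups $H^j_x(\varphi)$ vanish for $j<n$. In degree $n$ the first arrow is $\beta$, because $\widetilde H^n(F)=H^n(F)$ for $n\ge1$. This gives the isomorphisms and the exact sequence.

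The space $V$ is finite dimensional by (2.1) and (2.2), and $\beta$ commutes with $T$. Hence $\beta=\beta_1\oplus\beta_{\ne1}$. $\square$

**3.2. Proof of (ii) and (iii).** By (2.2) we have morphisms $\mathrm{can}:H^n_c(F)\to V$ and $\mathrm{var}:V\to H^n_c(F)$. The functoriality of (1.1.2) gives
$$\beta\circ\mathrm{can}=\iota.\tag{3.2.1}$$
On the non-unipotent parts $T-1$ is invertible, so $\mathrm{can}$ is bijective there by (1.4.2). With (3.2.1) this proves the first assertion of (ii).

If $X$ is a rational homology manifold, so is $F$, because $X\setminus Y$ is locally homeomorphic to $F\times\mathbb R^2$. Poincaré duality then turns $\iota$ into the cup product pairing on $H^n_c(F)$, which is the intersection form.

On the unipotent parts we have $N=u(T)(T-1)$, where
$$u(T)=\sum_{k\ge0}\frac{(1-T)^k}{k+1}$$
is invertible. Put $\mathrm{Var}=u(T)\,\mathrm{var}$. Then (1.4.2) and (3.2.1) give
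$$\iota\circ\mathrm{Var}=\beta_1\circ\mathrm{can}\circ\mathrm{Var}=\beta_1N=N\beta_1.\tag{3.2.2}$$
If $X$ is a rational homology manifold at $x$, then $H^k_x(\mathbb Q_X)=0$ for $k\ne2n+2$. As $n\ge1$, this covers $k=n+1$ and $k=n+2$. So $\mathrm{Var}$ is bijective by (2.1), and (3.2.2) proves (iii). $\square$

**3.3. Proof of (iv).** As in [6], the mixed Hodge structures are defined by Saito's theory [16], [17], which provides the following near $x$.

- There are decompositions $\psi=\psi_1\oplus\psi_{\ne1}$ and $\varphi=\varphi_1\oplus\varphi_{\ne1}$ into complexes underlying shifted mixed Hodge modules.
- The morphism $\mathrm{can}$ underlies a morphism of these objects. So does a morphism $\mathrm{Var}':\varphi_1\to\psi_1(-1)$ with $\mathrm{Var}'\circ\mathrm{can}=N$.
- For these objects (1.1.2) is a functorial exact sequence of mixed Hodge structures.

The structures on the groups in (0.1) are by definition those on the terms of (1.1.2) for $\psi$ and $\varphi$. So we only need to check that $\mathrm{Var}'$ equals our morphism $u(T)\,\mathrm{var}:\varphi_1\to\psi_1$.

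Both give $N$ when composed with $\mathrm{can}$. By the triangle $\mathbb Q_Y\to\psi_1\to\varphi_1$, their difference factors through an element of
$$\operatorname{Hom}(\mathbb Q_Y[1],\psi_1)=\mathbf H^{-1}(Y,\psi_1).$$
This group is zero, since $\psi$ has no cohomology sheaves in negative degrees. Theorem (0.1) is proved. $\square$

**3.4. Remark.** The theorem has a purely topological reading. Let $P=F\cup L\subset M$ be the closed page of the Milnor open book. Evaluation on the sheet $\operatorname{Im}w=0$ gives a morphism $\mathcal E|_M\to\mathbb Q_P$. It is the identity on $L$, and it induces the isomorphism $H^j(M,\mathcal I)\cong H^j_c(F)$ of (2.2). By the five lemma, $H^j(M,\mathcal E)\cong H^j(P)$. Then (2.1.1), (1.1.2) and (1.4.1) give
$$H^j_x(\varphi)\cong\widetilde H^j(P),\qquad\mathbf H^j(L,\varphi|_L)\cong H^{j+1}(P,F).$$
Thus (i) comes from the exact sequence of the pair $(P,F)$, and $V\cong H^n(P)$ for every $X$. Compare the description of $\varphi$ by a half-line in [11], and the duality argument in [15, §6].

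**3.5. Example.** Let $X=\{ab=0\}\subset\mathbb C^3$ with coordinates $a,b,c$. Take $f=c$, $x=0$ and $n=1$. Since $X$ is a hypersurface, $\mathbb Q_X[2]$ is perverse. The function $f$ is the projection of a product, so $\varphi=0$ and the monodromy is trivial. The last term of the exact sequence in (0.1)(i) must therefore vanish.

On the other hand, $F$ consists of two open discs meeting at a point. Hence $H^1_c(F)=\mathbb Q$ and $H^1(F)=0$, and the only morphism $H^1_c(F)_1(-1)\to H^1(F)_1$ has nonzero kernel. So $V_1$ cannot be replaced by $H^n_c(F)_1(-1)$ for arbitrary $X$. Proposition (2.1) measures the difference between the two.
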